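\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Ptwo}{\mathcal{P}_2}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Non-convergence of the sliced-Wasserstein flow for generic targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small The sliced-Wasserstein flow moves a probability measure towards a target by matching one-dimensional projections. It is known to converge for isotropic Gaussian targets, and it has been an open question whether it converges for every target when the initial law has finite entropy. We answer this question in the negative, in every dimension $d\geq 2$. For an open and dense set of targets, there is a nonempty open set of initial laws from which the flow stays away from the target forever. Both laws can be finite Gaussian mixtures. The idea is to penalize all directions except a few privileged ones, so that a criterion built on all projections behaves like one built on finitely many. The penalty is supplied by the target itself. For the privileged directions, an arithmetic construction gives small balls from which mass cannot escape. The same balls trap gradient descent and, with probability close to one, stochastic slice-matching with square-summable steps. They also produce non-global local minima of the sliced-Wasserstein distance, which persist as the number of particles grows.

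\bigskip
\noindent Keywords: sliced-Wasserstein distance, gradient flow, projections, local minima

\bigskip
\noindent MSC2020: Primary 49Q22, 35B40; Secondary 44A12, 62L20.}
\end{abstract}

\section{Introduction}

Consider two probability measures $\sigma_0$ and $\mu$ on $\R^d$, $d\geq2$, with finite second moments. The sliced-Wasserstein flow with initial law $\sigma_0$ and target $\mu$ is defined by
\begin{equation}\label{flow}
\partial_t\sigma_t+\operatorname{div}(\sigma_t v_{\sigma_t})=0,
\qquad
v_\sigma(x)=\int_{\Sp}\{T_\theta(\ip{x}{\theta})-\ip{x}{\theta}\}\,\theta\,d\theta .
\end{equation}
Here $d\theta$ is the uniform probability on the unit sphere $\Sp$, and $T_\theta$ is the monotone transport from the projection of $\sigma$ in direction $\theta$ to that of $\mu$. Our question is whether
\begin{equation}\label{question}
\sigma_t\to\mu\quad\text{weakly as }t\to\infty
\end{equation}
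as soon as $\sigma_0$ has a regular density. Two settings are treated: (a) the flow itself; and (b) the algorithms obtained by discretizing the time, the directions or the measure.

The flow was proposed by M.~Bernot as a continuous version of the iterative distribution transfer (IDT) algorithm of Piti\'e, Kokaram and Dahyot (2007); see Santambrogio (2015, Section 2.5.2). It is the Wasserstein gradient flow of half the squared sliced-Wasserstein distance of Rabin, Peyr\'e, Delon and Bernot (2012). Its variants are used in color transfer, texture synthesis and generative modeling, see for instance Liutkus et al.\ (2019).

Little is known about its long-time behavior. Bonnotte (2013) constructed solutions. He also showed that a stationary point equals the target when both have positive densities on a ball, but the limit of a flow need not be positive. Cozzi and Santambrogio (2025, Question 1) state (\ref{question}) as an open problem, and prove it when $\mu$ is an isotropic Gaussian and $\sigma_0$ has finite entropy. They give symmetric counterexamples in which $\sigma_0$ is carried by two points or by a segment, and they suggest that finite entropy of $\sigma_0$ might suffice for every target. Semiconvexity and uniqueness are studied in Cozzi and Santambrogio (2026).

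For the stochastic algorithm, Li and Moosm\"uller (2023) obtain convergence by assuming that the iterates stay in a compact set with no critical point other than $\mu$. Thurin, Boyer and Nadjahi (2026) prove convergence when both laws are Gaussian. Vauthier, Korba and M\'erigot (2025) ask whether first-order methods with $n$ particles approach the target as $n\to\infty$. They construct lower-dimensional critical points and show that planar critical points containing a segment are unstable. Further restrictions on local minima are obtained in arXiv:2612.14031. We know of no earlier example in which (\ref{question}) fails for an absolutely continuous initial law, or for an open set of initial laws.

We show that such failures occur for an open and dense set of targets. The construction resembles an idea that Patilea, S\'anchez-Sellero and Saumard (2012), following Bierens (1990) and Lavergne and Patilea (2008), use for goodness-of-fit testing. Their criterion ranges over enough projections to identify the null hypothesis. However, every direction except a privileged one is penalized, and under the null the statistic behaves as if only that direction were present. A similar effect works against the flow. Although (\ref{flow}) averages uniformly over the directions, the effect of a direction at a given point is divided by the density of the projected target there. A suitable target therefore penalizes all directions outside a few narrow windows.

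Several other ingredients have precedents. The linearization of the sliced distance is studied by Park and Slep\v{c}ev (2023). Non-global local minima for a \emph{finite} set of directions appear in Tanguy, Flamary and Delon (2023). Lattice measures that cannot be distinguished in prescribed directions are classical in discrete tomography, see Herman and Kuba (1999).

The rest of the paper has four parts. Section \ref{sec2} fixes the notation and states the fundamental lemma, which provides the privileged directions and a dense family of laws that penalize the others. In Section \ref{sec3} we build the trap and disprove (\ref{question}). Section \ref{sec4} deals with discrete algorithms and local minima. It also contains a separate, heavy-tailed counterexample for the original IDT algorithm. All proofs are in the appendix.

\section{Reduction to finitely many directions}\label{sec2}

We write $\Ptwo$ for the set of probability measures on $\R^d$ with finite second moment, equipped with the quadratic Wasserstein distance $W_2$. For a finite signed measure $\xi$, let $\xi_\theta$ be its image under $x\mapsto\ip{x}{\theta}$. The sliced-Wasserstein distance is given by
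$$
\SW^2(\sigma,\mu)=\int_{\Sp}W_2^2(\sigma_\theta,\mu_\theta)\,d\theta\leq W_2^2(\sigma,\mu).
$$
Given $\sigma,\mu\in\Ptwo$, let $(U,V)$ be the comonotone pair with marginals $\sigma_\theta$ and $\mu_\theta$, obtained by applying the two quantile functions to one uniform variable. This coupling is optimal. Put
$$
T_\theta(u)=\E(V\mid U=u),\qquad D_\theta(x)=T_\theta(\ip{x}{\theta})-\ip{x}{\theta},
\qquad v_\sigma(x)=\int_{\Sp}D_\theta(x)\,\theta\,d\theta .
$$
When $\sigma_\theta$ has no atom, $T_\theta$ is the usual monotone map. The conditional expectation lets us treat point clouds at the same time. By Jensen's inequality,
\begin{equation}\label{jensen}
\int|v_\sigma|^2d\sigma\leq\int_{\Sp}\int D_\theta^2\,d\sigma\,d\theta\leq\SW^2(\sigma,\mu).
\end{equation}

The following heuristic, made rigorous in Lemma \ref{barrier}, motivates the next definitions. Suppose that $\sigma$ and $\mu$ are small perturbations of a law $\nu$, and that $\nu_\theta$ has density $a(\theta)$ at $0$. For $x$ near the origin one expects
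$$
D_\theta(x)\approx(\sigma-\mu)_\theta(-\infty,\ip{x}{\theta}]\,/\,a(\theta).
$$
The directions are thus weighted by $d\theta/a(\theta)$, and $a$ acts as a penalty.

Let $\alpha$ and $\beta$ be finitely supported probability measures, let $Z$ be the support of $\beta$, and let $r>0$. For $z\in Z$ and $h\in\R^d$ define
\begin{equation}\label{Phi}
\Phi_{z,h}(\theta)=\ip{h}{\theta}_+\Big\{\beta_\theta\big(-\infty,\ip{z}{\theta}+2r\big]-\alpha_\theta\big(-\infty,\ip{z+h/2}{\theta}\big)\Big\}.
\end{equation}
Think of $\alpha$ as a piece of the target and of $\beta$ as a piece of the moving measure. Then $\Phi_{z,h}(\theta)$ bounds the outward push of direction $\theta$ at the point $z+h$, however the atoms of $\beta$ have spread within distance $r$. A finite measure $\lambda$ on $\Sp$ is called \emph{trapping} if
$$
\sup\Big\{\int\Phi_{z,h}\,d\lambda:\ z\in Z,\ r/2\leq|h|\leq r\Big\}<0 .
$$
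A probability measure $\nu$ is called a \emph{screen} if it has a density $f\in C_c^\infty(\R^d)$ that vanishes near the origin, the function $a(\theta)=\int_{\theta^\perp}f$ is positive on $\Sp$, and $d\theta/a(\theta)$ is trapping.

\begin{lem}\label{fund}
Let $d\geq2$.

(A) One can choose $\alpha$, $\beta$ and $r$ with the following properties:
\begin{enumerate}
\item the supports of $\alpha$ and $\beta$ are disjoint, and distinct points of their union are more than $2r$ apart;
\item some symmetric, finitely supported probability measure $\lambda_0$ on $\Sp$ is trapping.
\end{enumerate}
Moreover, the trapping probability measures form a weakly open set.

(B) For this choice, the screens are dense in $\Ptwo$.
\end{lem}

In part (A), the privileged directions come in nearly parallel triples. For each atom of $\beta$, two directions of every triple see it at a place where the projection of $\alpha$ is in excess, and hold it there. The third may push it away, but it is outweighed. Part (B) says that an arbitrarily small modification of any law singles out these directions. From now on $\alpha$, $\beta$ and $r$ are fixed as in the lemma.

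\section{Trapping the sliced-Wasserstein flow}\label{sec3}

\subsection{The trap}

Fix a screen $\nu$. For $0<s<1$, let $\alpha^s$ and $\beta^s$ be the images of $\alpha$ and $\beta$ under $x\mapsto sx$, and define
$$
\mu^s=(1-s^2)\nu+s^2\alpha^s,\qquad \sigma^s=(1-s^2)\nu+s^2\beta^s .
$$
The targets and the initial laws will be taken in the open balls
$$
\mathcal{U}_s=\{\mu:W_2(\mu,\mu^s)<s^5\},\qquad
\mathcal{V}_s=\{\sigma:W_2(\sigma,\sigma^s)<s^5\}.
$$
For $z\in Z$, let $B_z$ be the closed ball with center $sz$ and radius $sr$, and let
$$
A_z=\{x:sr/2\leq|x-sz|\leq sr\},\qquad m_z=(1-s^{1/4})\,s^2\beta(\{z\}).
$$
The trap associated with a target $\mu\in\mathcal{U}_s$ is
$$
\mathcal{K}_s(\mu)=\big\{\sigma\in\Ptwo:\ \SW(\sigma,\mu)\leq s^{9/4},\ \ \sigma(B_z)\geq m_z\text{ for all }z\in Z\big\}.
$$
We measure the mass in $B_z$ with $\zeta_z(x)=\zeta(|x-sz|/(sr))$, where $\zeta$ is a fixed smooth nonincreasing function equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$.

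Below, $c$, $C$ and $s_0$ are positive constants that depend only on $\nu$ and on the objects already fixed. Their values may change from line to line.

\begin{lem}\label{start}
Let $s<s_0$ and $\mu\in\mathcal{U}_s$.
\begin{enumerate}
\item Every $\sigma\in\mathcal{V}_s$ satisfies $\SW^2(\sigma,\mu)\leq Cs^5$ and $\int\zeta_z\,d\sigma\geq m_z+cs^{9/4}$ for all $z\in Z$. In particular $\mathcal{V}_s\subset\mathcal{K}_s(\mu)$.
\item The target $\mu$ is not in the weak closure of $\mathcal{K}_s(\mu)$, and $\SW(\cdot,\mu)$ is bounded away from zero on $\mathcal{K}_s(\mu)$.
\end{enumerate}
\end{lem}

\subsection{Behavior of the velocity in the trap}

The main estimate says that the velocity points inwards on each annulus $A_z$.

\begin{lem}\label{barrier}
Let $s<s_0$, $\mu\in\mathcal{U}_s$, $\sigma\in\mathcal{K}_s(\mu)$ and $z\in Z$. Then $\sigma(B_z)\leq Cs^2$ and
$$
\ip{v_\sigma(x)}{x-sz}\leq-cs^3\qquad\text{for $\sigma$-almost every }x\in A_z .
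$$
Consequently $\int\ip{\nabla\zeta_z}{v_\sigma}\,d\sigma\geq0$.
\end{lem}

No regularity of $\sigma$ or $\mu$ is required. The mass inside the balls may be arranged in any way, and the remaining mass is constrained only by the bound on $\SW(\sigma,\mu)$. This is why the results below hold on open sets.

\subsection{The long-time behavior}

By a \emph{flow} we mean a continuous curve $(\sigma_t)_{t\geq0}$ in $\Ptwo$ such that
\begin{equation}\label{weak}
\int\varphi\,d\sigma_t-\int\varphi\,d\sigma_0=\int_0^t\!\!\int\ip{\nabla\varphi}{v_{\sigma_u}}\,d\sigma_u\,du,
\qquad\varphi\in C_c^\infty(\R^d),\ t\geq0 .
\end{equation}
A flow exists whenever $\sigma_0$ has a bounded density, see Lemma \ref{basic}. Uniqueness is not needed.

\begin{theor}\label{trapped}
Let $s<s_0$, $\mu\in\mathcal{U}_s$ and $\sigma_0\in\mathcal{V}_s$. Every flow with initial law $\sigma_0$ and target $\mu$ stays in $\mathcal{K}_s(\mu)$ for all $t\geq0$.
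\end{theor}

Letting the screen vary gives our main result.

\begin{theor}\label{main}
Let $d\geq2$ and $\varepsilon>0$. There is an open and dense set $\mathcal{O}_\varepsilon\subset\Ptwo$ with the following property. For each $\mu\in\mathcal{O}_\varepsilon$ there is a nonempty open set $\mathcal{V}\subset\{\sigma:W_2(\sigma,\mu)<\varepsilon\}$ such that no flow with target $\mu$ and initial law in $\mathcal{V}$ has $\mu$ as a weak limit point.

In particular, (\ref{question}) fails for some pair $(\sigma_0,\mu)$ of finite mixtures of nondegenerate Gaussian laws. It also fails for some pair of laws carried by a closed ball, with densities that are smooth and strictly positive on this ball.
\end{theor}

Thus finite entropy, smoothness and positivity do not guarantee convergence. The standard Gaussian target, for which Cozzi and Santambrogio (2025) prove convergence, is a limit of targets for which convergence fails. By Baire's theorem $\bigcap_k\mathcal{O}_{1/k}$ is dense, and for a target in this set every neighborhood contains trapped initial laws. We do not claim that the error left by the flow is large, since the trap has mass of order $s^2$ and diameter of order $s$.

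\section{Trapping discrete algorithms}\label{sec4}

\subsection{Slice-matching and gradient descent}

Let $\Lambda_0,\Lambda_1,\dots$ be independent random probability measures on $\Sp$, each with mean $d\theta$, and let $\gamma_k\geq0$ be deterministic steps. Consider the scheme
\begin{equation}\label{scheme}
\sigma_{k+1}=(\mathrm{id}+\gamma_kg_k)_\#\sigma_k,\qquad g_k(x)=\int D_\theta(x)\,\theta\,d\Lambda_k(\theta),
\end{equation}
where $D_\theta$ is computed from $\sigma_k$ and $\mu$, and $\#$ denotes the image measure. Taking $\Lambda_k$ uniform on one random direction, on a random batch, or on a Haar distributed orthonormal basis gives the usual slice-matching schemes, up to a constant factor in the steps. Taking $\Lambda_k=d\theta$ gives gradient descent.

\begin{theor}\label{algo}
Let $s<s_0$, $\mu\in\mathcal{U}_s$ and $\sigma_0\in\mathcal{V}_s$.
\begin{enumerate}
\item[(a)] If $\sum_k\gamma_k^2\leq\Gamma<\infty$, then
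$$
\mathbb{P}\big(\sigma_k\in\mathcal{K}_s(\mu)\text{ for all }k\big)\geq1-C_\Gamma\,s^{1/2},
$$
where $C_\Gamma$ depends only on $\nu$ and $\Gamma$.
\item[(b)] If $\Lambda_k=d\theta$ and $\gamma_k\leq d$ for all $k$, then $\sigma_k\in\mathcal{K}_s(\mu)$ for all $k$.
\end{enumerate}
\end{theor}

\begin{cor}\label{algocor}
Fix square-summable steps and $\eta>0$. For an open and dense set of targets $\mu$, there is a nonempty open set of initial laws from each of which, with probability at least $1-\eta$, no subsequence of (\ref{scheme}) converges weakly to $\mu$.
\end{cor}

The corollary covers every Robbins--Monro sequence of steps. It shows that the assumption on critical points in Li and Moosm\"uller (2023) cannot be dropped. It also shows that the almost sure convergence proved by Thurin, Boyer and Nadjahi (2026) for Gaussian laws does not extend to Gaussian mixtures.

\subsection{Local minima}

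Let $\mathcal{C}_n$ be the set of measures $n^{-1}\sum_{i=1}^n\delta_{x_i}$ with $x_i\in\R^d$. Since $\mathcal{V}_s$ is open, it meets $\mathcal{C}_n$ for all large $n$. We write $W_\infty(\sigma,\sigma')\leq t$ if $\sigma$ and $\sigma'$ have a coupling with $|X-X'|\leq t$ almost surely.

\begin{theor}\label{locmin}
Let $s<s_0$ and $\mu\in\mathcal{U}_s$. Let $\mathcal{C}$ be either $\Ptwo$, or a set $\mathcal{C}_n$ that meets $\mathcal{V}_s$. There exists $\sigma^\star\in\mathcal{C}\cap\mathcal{K}_s(\mu)$ such that
$$
\SW(\sigma^\star,\mu)\leq\SW(\sigma,\mu)\quad\text{for all }\sigma\in\mathcal{C}\text{ with }W_\infty(\sigma,\sigma^\star)\leq sr/2 .
$$
\end{theor}

Neither the radius $sr/2$ nor the lower bound on $\SW(\sigma^\star,\mu)$ given by Lemma \ref{start} depends on $n$, whereas the global minimum over $\mathcal{C}_n$ tends to zero. So these local minima are not global for large $n$, and adding particles does not remove them. Together with Theorem \ref{algo}(b), this gives a negative answer, for general targets and initializations, to the question of Vauthier, Korba and M\'erigot (2025) recalled in the introduction. The target may have a smooth positive density, or be itself a cloud of $n$ points.

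\subsection{The case of unit steps}

The IDT algorithm uses steps equal to one, so Theorem \ref{algo} does not apply to it. We do not know whether it converges for all densities with finite variance. Without that moment condition it does not. The reason is that matching maps, which Thurin, Boyer and Nadjahi (2026) note are linear for elliptical laws, are also linear for symmetric stable laws.

\begin{prop}\label{stable}
Let $1<p<2$, and let $\sigma_0$ and $\mu$ have characteristic functions $\exp(-\sum_i|t_i|^p)$ and $\exp(-|t|^p)$. Let $\sigma_{k+1}$ be the image of $\sigma_k$ under $x\mapsto x+\gamma_k\sum_{\theta\in\Theta_k}D_\theta(x)\theta$, where the orthonormal families $\Theta_k$ and the steps $\gamma_k\in[0,1]$ are arbitrary. Then no subsequence of $(\sigma_k)$ converges weakly to $\mu$.
\end{prop}

Both laws have smooth positive densities and finite moments of every order less than $p$.

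\section{Appendix}

\subsection{Finitely many directions: proof of the fundamental lemma}

\begin{proof}[Proof of Lemma \ref{fund}]
(A). \emph{The directions.} Let $\omega_1,\dots,\omega_{d+1}$ be the basis vectors $e_1,\dots,e_d$ and $(1,\dots,1)/\sqrt d$. Any $d$ of them span $\R^d$. Put
$$
\chi(x)=(1-|x|^2)_+,\qquad R(u)=\int_{\R^{d-1}}\chi(u,y)\,dy .
$$
The function $R$ is even, Lipschitz, positive on $(-1,1)$ and zero elsewhere. If $|x|\leq1$, then $R(\ip{x}{\omega_i})$ vanishes only when $x=\pm\omega_i$, hence for at most one $i$. By compactness there is $c_1>0$ with
\begin{equation}\label{span}
\sum_iR(\ip{x}{\omega_i})\,|\ip{h}{\omega_i}|\geq2c_1|h|,\qquad|x|\leq1,\ h\in\R^d .
\end{equation}

For $q\in\{2,3,5\}$, say that $n\in\mathbb{Z}^d$ has \emph{type} $q$ if its coordinates have greatest common divisor $1$ and its first coordinate is divisible by $30/q$ but not by $q$. The directions of the vectors of type $q$ are dense in $\Sp$. Indeed, within a bounded distance of any point of $\R^d$ there is an integer vector whose first two coordinates are congruent to $30/q$ and to $1$ modulo $30$. The greatest common divisor of its coordinates is prime to $30$, so dividing by it gives a vector of type $q$.

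Let $\epsilon_{qq'}=1$ if $q\neq q'$ and $\epsilon_{qq}=-1$, so that $\sum_{q'}\epsilon_{qq'}=1$. For each $i$ and $q$, choose $n_{iq}$ of type $q$ with $\theta_{iq}=n_{iq}/|n_{iq}|$ close to $\omega_i$. By (\ref{span}) and uniform continuity, this can be done so that, for some $\delta_0>0$,
\begin{equation}\label{vote}
\sum_i\sum_{q'}\epsilon_{qq'}R(\ip{x}{\theta_{iq'}})\,|\ip{h}{\theta_{iq'}}|\geq c_1|h|
\end{equation}
for all $q$, $|x|\leq1+\delta_0$ and $h\in\R^d$. Let $\lambda_0$ be the probability measure proportional to $\sum_{i,q}|n_{iq}|(\delta_{\theta_{iq}}+\delta_{-\theta_{iq}})$.

\emph{The measures.} For a large integer $N$, let
$$
\alpha=\kappa_N\sum_{m\in\mathbb{Z}^d}\chi(m/N)\,\delta_m ,
$$
where $\kappa_N$ normalizes the mass. Let $\beta$ be the average of the six translates of $\alpha$ by $\pm e_1/2$, $\pm e_1/3$ and $\pm e_1/5$. Its support $Z$ contains no integer point, and $|z|\leq N+1$ on $Z$.

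Let $n$ be one of the vectors $\pm n_{iq'}$, and let $\theta=n/|n|$. For $j\in\mathbb{Z}$, the integer points with $\ip{m}{n}=j$ form a translate of a fixed $(d-1)$-dimensional lattice of covolume $|n|$. Since $\chi$ is Lipschitz with compact support, comparing a Riemann sum with its integral gives
\begin{equation}\label{riemann}
\alpha\{y:\ip{y}{n}=j\}=\frac{\kappa_NN^{d-1}}{|n|}\Big\{R\Big(\frac{j}{N|n|}\Big)+O(N^{-1})\Big\},
\end{equation}
uniformly in $j$. Write $F(u)=\alpha\{y:\ip{y}{n}\leq u\}$ and $t_q=|\ip{n}{e_1}|/q$. Then
$$
(\alpha-\beta)\{y:\ip{y}{n}\leq u\}=\frac16\sum_q\{2F(u)-F(u-t_q)-F(u+t_q)\}.
$$
The number of integers in $(u-t,u]$ minus the number in $(u,u+t]$ is
$$
J(u,t)=2\lfloor u\rfloor-\lfloor u-t\rfloor-\lfloor u+t\rfloor .
$$
The $t_q$ do not depend on $N$. So (\ref{riemann}) and the Lipschitz property of $R$ yield, uniformly in $u\in\R$,
\begin{equation}\label{cdf}
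(\alpha-\beta)\{y:\ip{y}{n}\leq u\}
=\frac{\kappa_NN^{d-1}}{6|n|}\Big\{R\Big(\frac{u}{N|n|}\Big)\sum_qJ(u,t_q)+O(N^{-1})\Big\}.
\end{equation}
We always have $|J|\leq1$. Moreover $J(u,t)=0$ if $t$ is an integer, and $J(u,t)=1$ if $u$ is an integer and $t$ is not. As $n$ has type $q'$, the only non-integer among $t_2,t_3,t_5$ is $t_{q'}$, and the sum in (\ref{cdf}) equals $J(u,t_{q'})$.

Now let $z=m\pm e_1/q\in Z$. If $q\neq q'$, then $q$ divides $\ip{n}{e_1}$, so $\ip{z}{n}$ is an integer. In all cases, therefore, $J(\ip{z}{n},t_{q'})\geq\epsilon_{qq'}$, and
$$
|n|\,(\alpha-\beta)_\theta(-\infty,\ip{z}{\theta}]\geq\frac{\kappa_NN^{d-1}}{6}\big\{\epsilon_{qq'}R(\ip{z/N}{\theta})-O(N^{-1})\big\}.
$$
Multiply by $\ip{h}{\theta}_+$, sum over $n=\pm n_{iq'}$, and apply (\ref{vote}) with $x=z/N$. For $N$ large enough, which we now fix, there is $c_2>0$ with
\begin{equation}\label{inward}
\int\ip{h}{\theta}_+\,(\beta-\alpha)_\theta(-\infty,\ip{z}{\theta}]\,d\lambda_0(\theta)\leq-c_2|h|,
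\qquad z\in Z,\ h\in\R^d .
\end{equation}

\emph{The radius.} Let $y,y'$ range over the union of the two supports. Choose $r$ so that $2r$ is smaller than every nonzero number among $|y-y'|$ and $|\ip{y-y'}{\theta_{iq}}|$. For $|h|\leq r$, the integrand in (\ref{inward}) then coincides with $\Phi_{z,h}$ on the support of $\lambda_0$. Hence $\lambda_0$ is trapping.

\emph{Openness.} The function $(h,\theta)\mapsto\Phi_{z,h}(\theta)$ is bounded and upper semicontinuous on $\{|h|\leq r\}\times\Sp$, because the first half-line in (\ref{Phi}) is closed and the second is open. If $\lambda_k\to\lambda$ weakly and $h_k\to h$, the portmanteau theorem applied to $\delta_{h_k}\otimes\lambda_k$ gives
$$
\limsup_k\int\Phi_{z,h_k}d\lambda_k\leq\int\Phi_{z,h}\,d\lambda .
$$
Since $Z$ is finite and $\{r/2\leq|h|\leq r\}$ is compact, the trapping property is open.

\medskip
(B). Let $\pm\theta_j$ be the distinct atoms of $\lambda_0$, and let $w_j=\lambda_0(\{\theta_j\})$. For small $\rho>0$ put $\rho_j=\rho\,w_j^{1/(d-1)}$. Take a smooth $b\geq0$ on $\Sp$ such that $b(\omega)>0$ exactly when $|\ip{\omega}{\theta_j}|>\rho_j$ for all $j$. Let $H(\theta)$ be the mean of $b$ over $\Sp\cap\theta^\perp$, a set which consists of two points if $d=2$.

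We first locate the zeros of $H$. Put $\ell_j(\theta)=(1-\ip{\theta}{\theta_j}^2)^{1/2}$. If $\omega$ is uniform on $\Sp\cap\theta^\perp$, then $\ip{\omega}{\theta_j}$ has the law of $\ell_j(\theta)G$, where $G$ is one coordinate of a uniform unit vector of $\R^{d-1}$. So $H(\theta)=0$ if $\ell_j(\theta)\leq\rho_j$ for some $j$. Conversely, fix $\tau>0$ and suppose that $\ell_j(\theta)\geq(1+\tau)\rho_j$ for all $j$. All but at most one of the $\ell_j(\theta)$ exceed a positive constant that depends only on $\lambda_0$. Hence, as $\rho\to0$ and uniformly in such $\theta$,
$$
\mathbb{P}(b(\omega)=0)\leq\sum_j\mathbb{P}\big(|G|\leq\rho_j/\ell_j(\theta)\big)\leq\mathbb{P}\big(|G|\leq1/(1+\tau)\big)+o(1).
$$
This is less than $1$ for small $\rho$, and then $H(\theta)>0$. Thus, for small $\rho$,
$$
\bigcup_j\{\ell_j\leq\rho_j\}\subset\{H=0\}\subset\bigcup_j\{\ell_j\leq(1+\tau)\rho_j\}.
$$
The measure of $\{\ell_j\leq t\}$ is asymptotic to $c_dt^{d-1}$ as $t\to0$, and $\tau$ is arbitrary. So the uniform probability on $\{H=0\}$ converges weakly to $\lambda_0$ as $\rho\to0$. By (A), we can fix $\rho$ so that it is trapping.

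As $\kappa\downarrow0$, the function $\kappa/(\kappa+H)$ converges boundedly to the indicator of $\{H=0\}$. By (A) again, we can fix $\kappa>0$ so that $d\theta/(\kappa+H(\theta))$ is trapping. Let $f_1$ be a probability density proportional to $\phi(|x|)\{\kappa+b(x/|x|)\}$, where $\phi\geq0$ is a nonzero smooth function supported in $[1,2]$. In polar coordinates, $a_1(\theta)=\int_{\theta^\perp}f_1$ is a positive multiple of $\kappa+H(\theta)$. So $f_1$ is the density of a screen.

Finally, let $f_0\in C_c^\infty(\R^d)$ be any probability density that vanishes near the origin. Such laws are dense in $\Ptwo$. Consider
$$
f^{(t)}(x)=(1-t)f_0(x)+t\cdot t^{-2d}f_1(x/t^2).
$$
As $t\to0$, $f^{(t)}\to f_0$ in $\Ptwo$, and $t\int_{\theta^\perp}f^{(t)}\to a_1(\theta)$ uniformly in $\theta$. By openness, $f^{(t)}$ is the density of a screen for small $t$.
\end{proof}

\subsection{The sliced distance: technical lemmas}

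The facts in this subsection are essentially known. For Lemma \ref{descent} see Vauthier, Korba and M\'erigot (2025), and for Lemma \ref{basic} compare Bonnotte (2013). We prove them in the form we need.

Let $Q$ be the quantile function of $\mu_\theta$. A jointly measurable version of $T_\theta(u)$ is $\int_0^1Q\big(\sigma_\theta(-\infty,u)+t\,\sigma_\theta(\{u\})\big)dt$. For $\sigma$-almost every $x$ and almost every $\theta$, with $u=\ip{x}{\theta}$ and $T=T_\theta(u)$, we have $D_{-\theta}(x)=-D_\theta(x)$, because the comonotone coupling is unique. Moreover, almost surely, $V<T$ implies $U\leq u$, and $V>T$ implies $U\geq u$. If $I$ is the open interval with endpoints $u$ and $T$, it follows that
\begin{align}
\mu_\theta(-\infty,T)&\leq\sigma_\theta(-\infty,u],\label{match}\\
\int_I(y-u)^2\,d\mu_\theta(y)&\leq W_2^2(\sigma_\theta,\mu_\theta).\label{cost}
\end{align}

\begin{lem}\label{test}
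For $\varphi\in C_c^\infty(\R^d)$ and $\sigma,\sigma'\in\Ptwo$,
$$
\Big|\int\varphi\,d(\sigma-\sigma')\Big|\leq C_\varphi\,\SW(\sigma,\sigma').
$$
The constant depends only on $d$, on a ball containing the support of $\varphi$, and on a bound for the derivatives of $\varphi$ up to order $d+2$.
\end{lem}

\begin{proof}
At the point $t\theta$, $t>0$, the characteristic functions of $\sigma$ and $\sigma'$ differ by at most $tW_2(\sigma_\theta,\sigma'_\theta)$. The Fourier transform of $\varphi$ is $O((1+t)^{-d-2})$ there. Apply Fourier inversion in polar coordinates, and then the Cauchy--Schwarz inequality in $\theta$.
\end{proof}

\begin{lem}\label{descent}
If the random vectors $X$ and $X'$ have laws $\sigma,\sigma'\in\Ptwo$, then
$$
\SW^2(\sigma',\mu)\leq\SW^2(\sigma,\mu)-2\,\E\ip{X'-X}{v_\sigma(X)}+d^{-1}\E|X'-X|^2 .
$$
\end{lem}

\begin{proof}
Given $(X,X')$, draw $V$ from its conditional law in the comonotone coupling given $U=\ip{X}{\theta}$. Then
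\begin{align*}
W_2^2(\sigma'_\theta,\mu_\theta)&\leq\E(V-\ip{X'}{\theta})^2\\
&=W_2^2(\sigma_\theta,\mu_\theta)-2\,\E[D_\theta(X)\ip{X'-X}{\theta}]+\E\ip{X'-X}{\theta}^2 .
\end{align*}
Integrate over $\theta$.
\end{proof}

\begin{lem}\label{basic}
Along every flow, $t\mapsto\SW(\sigma_t,\mu)$ is nonincreasing. If $\sigma_0\in\Ptwo$ has a bounded density, a flow starting from $\sigma_0$ exists.
\end{lem}

\begin{proof}
We use the superposition principle (Ambrosio, Gigli and Savar\'e, 2008, Theorem 8.2.1). It states that if a weakly continuous curve of probability measures solves the continuity equation with a Borel field $v_t$ satisfying $\int_0^{t_1}\!\int|v_t|^2d\sigma_t\,dt<\infty$, then there is a random absolutely continuous path $(X_t)_{t\leq t_1}$ such that $X_t$ has law $\sigma_t$ and $\dot X_t=v_t(X_t)$ for almost every $t$.

By (\ref{jensen}), this applies to a flow, and $t\mapsto X_t$ is Lipschitz in $L^2$ on $[0,t_1]$, with derivative $v_{\sigma_t}(X_t)$ for almost every $t$. So $t\mapsto\SW^2(\sigma_t,\mu)$ is locally Lipschitz. By Lemma \ref{descent}, its derivative is almost everywhere at most $-2\int|v_{\sigma_t}|^2d\sigma_t\leq0$.

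For existence, let $0<\tau\leq1$ and define $\sigma^{(0)}=\sigma_0$ and $\sigma^{(k+1)}=(\mathrm{id}+\tau v_{\sigma^{(k)}})_\#\sigma^{(k)}$. By Lemma \ref{descent}, $\SW(\sigma^{(k)},\mu)$ is nonincreasing. Hence $W_2(\sigma^{(k+1)},\sigma^{(k)})\leq\tau\,\SW(\sigma_0,\mu)$ by (\ref{jensen}). On a set of full measure, each update is the sum of $(1-\tau/d)\,\mathrm{id}$ and a monotone map. Its inverse is therefore $(1-\tau/d)^{-1}$-Lipschitz, and the update multiplies the supremum of the density by at most $(1-\tau/d)^{-d}$. By the Arzel\`a--Ascoli theorem, along a sequence $\tau\to0$ the measures $\sigma^{(\lfloor t/\tau\rfloor)}$ converge weakly, for every $t$, to a $W_2$-Lipschitz curve of absolutely continuous laws. By Taylor's formula they satisfy (\ref{weak}) up to $O(\tau)$.

It remains to pass to the limit in
$$
\int\ip{\nabla\varphi}{v_\sigma}\,d\sigma=\int_{\Sp}\E\big[(V-\ip{X}{\theta})\ip{\nabla\varphi(X)}{\theta}\big]\,d\theta ,
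$$
where $X$ has law $\sigma$, and $V$ has law $\mu_\theta$ and is comonotone with $\ip{X}{\theta}$. This description of the law of $(X,V)$ is preserved under weak limits, and it determines that law when $\sigma$ has a density. Since the law of $V$ is fixed and integrable, the expectations converge, and they are uniformly bounded. Dominated convergence gives (\ref{weak}).
\end{proof}

\subsection{Trapping the flow: proofs of the results}

Fix $L$ such that the support of $\alpha^s$ and all the $B_z$ lie in $\{|x|\leq Ls\}$. The densities $f_\theta$ of $\nu_\theta$ are Lipschitz, uniformly in $\theta$, and $a(\theta)=f_\theta(0)$ is smooth, even and positive. So there are $u_0,c_0>0$ with $f_\theta\geq c_0$ on $[-u_0,u_0]$ for all $\theta$. If $\mu\in\mathcal{U}_s$, an optimal coupling with $\mu^s$ and Markov's inequality give, for every interval $I$ and every $\theta$,
\begin{equation}\label{prok}
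\mu^s_\theta(I)\leq\mu_\theta\big(I+(-s^3,s^3)\big)+s^4 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{start}]
The distribution functions of $\sigma^s_\theta$ and $\mu^s_\theta$ differ by at most $s^2$ and agree outside $[-Ls,Ls]$. Hence the $L^1$ distance between them, which is also the $L^1$ distance between the quantile functions, is at most $2Ls^3$. Both measures dominate $c_0/2$ times Lebesgue measure on $[-u_0,u_0]$. So each distribution function at $u$ is at most the other at $u+2s^2/c_0$, and the quantile functions differ by at most $2s^2/c_0$. Multiplying the two bounds gives $\SW^2(\sigma^s,\mu^s)\leq Cs^5$. The triangle inequality extends this to $\sigma\in\mathcal{V}_s$ and $\mu\in\mathcal{U}_s$. Since $\zeta_z$ is $(C/s)$-Lipschitz,
$$
\int\zeta_z\,d\sigma\geq s^2\beta(\{z\})-Cs^4\geq m_z+cs^{9/4}.
$$

For the second part, fix $z\in Z$. Take a smooth $\varphi$ with values in $[0,1]$, equal to $1$ on $B_z$ and to $0$ outside the concentric ball of radius $3sr/2$. For small $s$, the measure $\mu^s$ has no mass within distance $2sr$ of $sz$. Markov's inequality gives $\int\varphi\,d\mu\leq s^{10}/(sr/2)^2\leq m_z/2$. On the other hand $\int\varphi\,d\sigma\geq m_z$ on $\mathcal{K}_s(\mu)$. This proves the claim on the weak closure, and Lemma \ref{test} gives the lower bound on $\SW$.
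\end{proof}

\begin{proof}[Proof of Lemma \ref{barrier}]
Note that $\SW(\sigma,\mu^s)\leq2s^{9/4}$. Write $x=s(z+h)\in A_z$, so that $r/2\leq|h|\leq r$. Discarding a $\sigma$-null set of points $x$, we may use (\ref{match}), (\ref{cost}) and $D_{-\theta}(x)=-D_\theta(x)$ for almost every $\theta$. We abbreviate $u=\ip{x}{\theta}$, $D=D_\theta(x)$ and $T=u+D$.

\emph{Step 1: the displacements are much smaller than $s$ on average.} Consider any sequence $s\to0$ and any admissible $\sigma$ and $\mu$. By Lemma \ref{test}, both converge weakly to $\nu$. Since $\nu$ charges no hyperplane and $\Sp$ is compact, the distribution functions of their projections converge uniformly in $\theta$ and on $[-u_0,u_0]$. Hence, for $s<s_0$,
$$
\sigma_\theta(-\infty,Ls]<\mu_\theta(-\infty,u_0)\qquad\text{for all }\theta .
$$
By (\ref{match}) we get $T<u_0$, and by symmetry $T>-u_0$.

Consider the half of the open interval between $u$ and $T$ that is farther from $u$. By (\ref{prok}), its $\mu_\theta$-mass is at least $(c_0/2)(|D|/2-2s^3)-s^4$. If $|D|\geq8s^3$ and $s$ is small, this is at least $c_0|D|/16$. So (\ref{cost}) gives
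$$
|D|^3\leq C\{W_2^2(\sigma_\theta,\mu_\theta)+s^9\}.
$$
Therefore $\int|D|^3d\theta\leq Cs^{9/2}$, and by H\"older's inequality
\begin{equation}\label{small}
\int_{\Sp}\big(s^3+s|D|+D^2\big)\,d\theta\leq Cs^{5/2}.
\end{equation}

\emph{Step 2: the mass that is not trapped has little effect.} Define
$$
\sigma'=\sum_{y\in Z}\frac{m_y}{\sigma(B_y)}\,\sigma|_{B_y},\qquad\xi=\sigma-\sigma'-(1-s^2)\nu .
$$
The balls are disjoint, so $\sigma'\leq\sigma$. The total mass of $\xi$ is $s^{9/4}$. Fix $\psi\in C_c^\infty(\R^d)$ with values in $[0,1]$, equal to $1$ on the support of $\nu$ and to $0$ near the origin. For small $s$,
\begin{equation}\label{split}
\psi\,\xi=\psi\,(\sigma-\mu^s),\qquad(1-\psi)\,\xi=(1-\psi)(\sigma-\sigma')\geq0 .
\end{equation}
By Lemma \ref{test}, the positive measure $(1-\psi)\xi$ has mass
\begin{equation}\label{stray}
s^{9/4}-\int\psi\,d(\sigma-\mu^s)\leq Cs^{9/4}.
\end{equation}
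In particular $\sigma(B_z)\leq m_z+Cs^{9/4}\leq Cs^2$, which is the first claim.

By Fubini's theorem,
$$
\int_{\Sp}\ip{h}{\theta}_+\,\xi_\theta(-\infty,u]\,\frac{d\theta}{a(\theta)}=\int K(x-y)\,d\xi(y),
\qquad K(w)=\int_{\ip{w}{\theta}\geq0}\ip{h}{\theta}_+\frac{d\theta}{a(\theta)} .
$$
The function $K$ is bounded. Since $a$ is even, for $w\neq0$ we have
$$
2K(w)=\int_{\ip{w}{\theta}\geq0}\ip{h}{\theta}\frac{d\theta}{a(\theta)}+\int_{\Sp}\ip{h}{\theta}_+\frac{d\theta}{a(\theta)} .
$$
The first term is the integral of a smooth function over a hemisphere. Locally in $w$, this hemisphere is the image of a fixed one under a rotation that depends smoothly on $w$. So $K$ is smooth away from the origin. The derivatives of $y\mapsto K(x-y)\psi(y)$ are therefore bounded uniformly in $|h|\leq r$, $|x|\leq Ls$ and $s<s_0$. Apply Lemma \ref{test} to the first measure in (\ref{split}), and (\ref{stray}) to the second. This gives
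\begin{equation}\label{far}
\Big|\int_{\Sp}\ip{h}{\theta}_+\,\xi_\theta(-\infty,u]\,\frac{d\theta}{a(\theta)}\Big|\leq Cs^{9/4}.
\end{equation}

\emph{Step 3: linearization.} If a ball $B_y$ contains a point whose projection is at most $u$, then $\ip{y}{\theta}\leq\ip{z}{\theta}+2r$. Hence $\sigma'_\theta(-\infty,u]\leq s^2\beta_\theta(-\infty,\ip{z}{\theta}+2r]$. Combining this with (\ref{match}) and (\ref{prok}),
\begin{multline}\label{balance}
(1-s^2)\int_u^{T-s^3}f_\theta(t)\,dt\\
\leq s^2\beta_\theta\big(-\infty,\ip{z}{\theta}+2r\big]-s^2\alpha^s_\theta(-\infty,T-s^3)+\xi_\theta(-\infty,u]+s^4 .
\end{multline}
As $f_\theta$ is Lipschitz and $|u|\leq Ls$, the integral on the left equals $a(\theta)D+O(s^3+s|D|+D^2)$.

Suppose that $\ip{h}{\theta}>0$. If $s\ip{h}{\theta}/2\geq|D|+s^3$, then $T-s^3\geq s\ip{z+h/2}{\theta}$, so that
$$
\alpha^s_\theta(-\infty,T-s^3)\geq\alpha_\theta\big(-\infty,\ip{z+h/2}{\theta}\big).
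$$
Otherwise $s^2\ip{h}{\theta}\leq2s(|D|+s^3)$, and the two masses in the last display differ by at most $1$. In both cases, multiplying (\ref{balance}) by $\ip{h}{\theta}_+/a(\theta)$ gives
$$
(1-s^2)\ip{h}{\theta}_+D\leq\frac{s^2\Phi_{z,h}(\theta)+\ip{h}{\theta}_+\,\xi_\theta(-\infty,u]}{a(\theta)}+C\big(s^3+s|D|+D^2\big).
$$
This inequality is trivial when $\ip{h}{\theta}\leq0$.

Since $D$ is odd in $\theta$, we have $\ip{v_\sigma(x)}{h}=2\int\ip{h}{\theta}_+D\,d\theta$. Integrate the last display and use (\ref{small}), (\ref{far}) and the fact that $d\theta/a(\theta)$ is trapping. We obtain
$$
\tfrac12(1-s^2)\ip{v_\sigma(x)}{h}\leq-cs^2+Cs^{9/4}.
$$
As $x-sz=sh$, the second claim follows for small $s$. Finally, $\nabla\zeta_z(x)$ vanishes outside $A_z$ and is a nonpositive multiple of $x-sz$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trapped}]
By Lemmas \ref{start} and \ref{basic}, $\SW(\sigma_t,\mu)\leq s^{9/4}$ for all $t$. The functions $t\mapsto\int\zeta_z\,d\sigma_t$ are continuous and start strictly above $m_z$. Suppose that one of them reaches $m_z$, and let $t_\star$ be the first time at which this happens for some $z$. On $[0,t_\star]$ we have $\sigma_t\in\mathcal{K}_s(\mu)$. By (\ref{weak}) and Lemma \ref{barrier}, all these functions are nondecreasing on $[0,t_\star]$, a contradiction. So $\sigma_t(B_z)\geq\int\zeta_z\,d\sigma_t>m_z$ for all $t$ and $z$.
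\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $W_2(\sigma^s,\mu^s)\leq2Ls^2$. Let $\mathcal{O}_\varepsilon$ be the union of the balls $\mathcal{U}_s$ over all screens $\nu$ and all $s<s_0(\nu)$ with $2Ls^2+2s^5<\varepsilon$. This set is open. Since $\mu^s\to\nu$ as $s\to0$, its closure contains every screen, so it is dense by Lemma \ref{fund}(B). For $\mu\in\mathcal{U}_s$, take $\mathcal{V}=\mathcal{V}_s$ and apply Theorem \ref{trapped} and Lemma \ref{start}.

Finite mixtures of nondegenerate Gaussian laws are dense in $\Ptwo$, so they meet both $\mathcal{U}_s$ and $\mathcal{V}_s$. For the last statement, mollify $\mu^s$ and $\sigma^s$ at a very small scale, and mix each of them with a very small multiple of the uniform law on a large ball.
\end{proof}

\subsection{Discrete algorithms: proofs of the results}

\begin{proof}[Proof of Theorem \ref{algo}]
Write $E_k=\SW^2(\sigma_k,\mu)$ and $v_k=v_{\sigma_k}$, and let $\E_k$ denote expectation given $\Lambda_0,\dots,\Lambda_{k-1}$. Then $\E_kg_k=v_k$, and $\E_k\int|g_k|^2d\sigma_k\leq E_k$ by (\ref{jensen}). Let $k_\star$ be the first $k$ with $\sigma_k\notin\mathcal{K}_s(\mu)$. The Hessian of $\zeta_z$ is bounded by $Cs^{-2}$. For $k<k_\star$, Taylor's formula and Lemma \ref{barrier} give
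\begin{equation}\label{taylor}
\int\zeta_z\,d\sigma_{k+1}\geq\int\zeta_z\,d\sigma_k+\gamma_kY_{k,z}-Cs^{-2}\gamma_k^2\int|g_k|^2d\sigma_k ,
\end{equation}
where $Y_{k,z}=\int\ip{\nabla\zeta_z}{g_k-v_k}\,d\sigma_k$. In the rest of the proof, $c$ is the constant of Lemma \ref{start}.

(a). Lemma \ref{descent} gives $\E_kE_{k+1}\leq(1+\gamma_k^2)E_k$. So $E_k/\prod_{j<k}(1+\gamma_j^2)$ is a nonnegative supermartingale, and $E_0\leq Cs^5$. Hence $\E E_k\leq C_\Gamma s^5$ for all $k$, and the maximal inequality gives
$$
\mathbb{P}\big(\sup_kE_k>s^{9/2}\big)\leq C_\Gamma s^{1/2}.
$$
Next, $\E_kY_{k,z}=0$. On $\{k<k_\star\}$, the Cauchy--Schwarz inequality and Lemma \ref{barrier} give
$$
\E_kY_{k,z}^2\leq E_k\int|\nabla\zeta_z|^2d\sigma_k\leq Cs^{-2}\sigma_k(B_z)\,E_k\leq CE_k .
$$
The martingale with increments $\gamma_kY_{k,z}\mathbb{I}_{\{k<k_\star\}}$ thus has second moment at most $C_\Gamma s^5$. By Doob's inequality, the probability that its absolute value ever exceeds $cs^{9/4}/2$ is at most $C_\Gamma s^{1/2}$. Finally, the sum over $k$ of $Cs^{-2}\gamma_k^2\int|g_k|^2d\sigma_k$ has expectation at most $C_\Gamma s^3$. It exceeds $cs^{9/4}/2$ with probability at most $C_\Gamma s^{3/4}$.

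Suppose that none of these finitely many events occurs and that $k_\star<\infty$. Summing (\ref{taylor}) and using Lemma \ref{start} gives $\int\zeta_z\,d\sigma_{k_\star}\geq m_z$ for all $z$. Also $E_{k_\star}\leq s^{9/2}$. So $\sigma_{k_\star}\in\mathcal{K}_s(\mu)$, a contradiction.

(b). Here $g_k=v_k$ and $Y_{k,z}=0$. Since $\gamma_k\leq d$, Lemma \ref{descent} gives $E_{k+1}\leq E_k-\gamma_k\int|v_k|^2d\sigma_k$. Hence $E_k\leq E_0$ and $\sum_k\gamma_k^2\int|v_k|^2d\sigma_k\leq dE_0\leq Cs^5$. The total loss in (\ref{taylor}) is at most $Cs^3<cs^{9/4}$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{algocor}]
Repeat the proof of Theorem \ref{main}, keeping for each screen only the values of $s$ with $C_\Gamma s^{1/2}\leq\eta$, and using Theorem \ref{algo}(a) in place of Theorem \ref{trapped}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{locmin}]
Minimize $\SW(\cdot,\mu)$ over
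$$
\mathcal{A}=\{\sigma\in\mathcal{C}:\sigma(B_z)\geq m_z\text{ for all }z\in Z\}.
$$
Since $\SW^2(\sigma,\delta_0)=d^{-1}\int|x|^2d\sigma$, a minimizing sequence has bounded second moments. So it has a weak limit point $\sigma^\star\in\mathcal{C}$. The balls are closed, hence $\sigma^\star\in\mathcal{A}$. The distance $W_2$ is weakly lower semicontinuous, and by Fatou's lemma so is $\SW$. Thus $\sigma^\star$ is a minimizer. As $\mathcal{A}$ contains an element of $\mathcal{V}_s$, Lemma \ref{start} shows that $\sigma^\star\in\mathcal{K}_s(\mu)$.

Suppose that $\sigma^\star(A_z)>0$ for some $z$. For $0<t<1$, the image of $\sigma^\star$ under $x\mapsto x-t(x-sz)\mathbb{I}_{A_z}(x)$ belongs to $\mathcal{A}$. By Lemma \ref{descent}, this changes $\SW^2(\cdot,\mu)$ by at most
$$
2t\int_{A_z}\ip{x-sz}{v_{\sigma^\star}(x)}\,d\sigma^\star(x)+O(t^2).
$$
By Lemma \ref{barrier} this is negative for small $t$, which contradicts minimality. Hence $\sigma^\star$ has mass at least $m_z$ within distance $sr/2$ of $sz$, for every $z$. It follows that every $\sigma\in\mathcal{C}$ with $W_\infty(\sigma,\sigma^\star)\leq sr/2$ belongs to $\mathcal{A}$.
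\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
Let $\|\cdot\|_p$ be the $\ell^p$ norm. We show by induction that $\sigma_k$ is the image of $\sigma_0$ under an invertible matrix $M_k$. If this holds at step $k$, then $\sigma_k$ has characteristic function $\exp(-\|M_k^\top t\|_p^p)$. So its projection in direction $\theta$ is $\mu_\theta$ dilated by $\|M_k^\top\theta\|_p$, and $T_\theta(u)=u/\|M_k^\top\theta\|_p$. The update is therefore linear. Its eigenvalue is $1-\gamma_k+\gamma_k/\|M_k^\top\theta\|_p>0$ on each $\theta\in\Theta_k$, and $1$ on $\Theta_k^\perp$. This completes the induction.

If a subsequence converged weakly to $\mu$, then $\|M_k^\top t\|_p\to|t|$ along it for every $t$. These matrices would be bounded, and a limit point $M$ would satisfy $\|M^\top t\|_p=|t|$ for all $t$. Then $M$ would be invertible and $\|\cdot\|_p$ would obey the parallelogram law. That law fails for $e_1$ and $e_2$.
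\end{proof}

\begin{center}{\small REFERENCES}\end{center}
{\footnotesize
\begin{list}{}{\setlength{\leftmargin}{0in}\setlength{\itemsep}{0cm}}

\item \textsc{Ambrosio, L., Gigli, N., and Savar\'e, G.} (2008). \textsl{Gradient Flows in Metric Spaces and in the Space of Probability Measures} (2nd ed.). Birkh\"auser, Basel.

\item arXiv:2612.14031 (2026). Gradient descent convergence and second-order analysis of the sliced-Wasserstein distance. Preprint.

\item \textsc{Bierens, H.J.} (1990). A consistent conditional moment test of functional form. \textsl{Econometrica} \textbf{58}, 1443--1458.

\item \textsc{Bonnotte, N.} (2013). \textsl{Unidimensional and Evolution Methods for Optimal Transportation.} PhD thesis, Universit\'e Paris-Sud and Scuola Normale Superiore.

\item \textsc{Cozzi, G., and Santambrogio, F.} (2025). Long-time asymptotics of the sliced-Wasserstein flow. \textsl{SIAM Journal on Imaging Sciences} \textbf{18}, 1--19.

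\item \textsc{Cozzi, G., and Santambrogio, F.} (2026). $\lambda$-geodesic convexity of the squared sliced-Wasserstein distance. arXiv:2610.20972.

\item \textsc{Herman, G.T., and Kuba, A.} (Eds.) (1999). \textsl{Discrete Tomography: Foundations, Algorithms, and Applications.} Birkh\"auser, Boston.

\item \textsc{Lavergne, P., and Patilea, V.} (2008). Breaking the curse of dimensionality in nonparametric testing. \textsl{Journal of Econometrics} \textbf{143}, 103--122.

\item \textsc{Li, S., and Moosm\"uller, C.} (2023). Measure transfer via stochastic slicing and matching. arXiv preprint, July 2023.

\item \textsc{Liutkus, A., \c{S}im\c{s}ekli, U., Majewski, S., Durmus, A., and St\"oter, F.-R.} (2019). Sliced-Wasserstein flows: nonparametric generative modeling via optimal transport and diffusions. \textsl{Proceedings of Machine Learning Research} \textbf{97}, 4104--4113.

\item \textsc{Park, S., and Slep\v{c}ev, D.} (2023). Geometry and analytic properties of the sliced Wasserstein space. arXiv:2311.05134.

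\item \textsc{Patilea, V., S\'anchez-Sellero, C., and Saumard, M.} (2012). Projection-based nonparametric goodness-of-fit testing with functional covariates. arXiv preprint, May 2012.

\item \textsc{Piti\'e, F., Kokaram, A.C., and Dahyot, R.} (2007). Automated colour grading using colour distribution transfer. \textsl{Computer Vision and Image Understanding} \textbf{107}, 123--137.

\item \textsc{Rabin, J., Peyr\'e, G., Delon, J., and Bernot, M.} (2012). Wasserstein barycenter and its application to texture mixing. \textsl{Lecture Notes in Computer Science} \textbf{6667}, 435--446.

\item \textsc{Santambrogio, F.} (2015). \textsl{Optimal Transport for Applied Mathematicians.} Birkh\"auser, Cham.

\item \textsc{Tanguy, E., Flamary, R., and Delon, J.} (2023). Properties of discrete sliced Wasserstein losses. arXiv:2307.10352.

\item \textsc{Thurin, G., Boyer, C., and Nadjahi, K.} (2026). Convergence rates for distribution matching with sliced optimal transport. arXiv:2602.10691.

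\item \textsc{Vauthier, C., Korba, A., and M\'erigot, Q.} (2025). Towards understanding gradient dynamics of the sliced-Wasserstein distance via critical point analysis. arXiv:2502.06525.

\end{list}}

\end{document}
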